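\documentclass[twocolumn,10pt,journal]{IEEEtran}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage{cite}

\newtheorem{Construction}{Construction}
\newtheorem{Definition}{Definition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Theorem}{Theorem}
\newtheorem{Remark}{Remark}
\newcommand{\F}{\mathbf{F}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Nm}{Nm}

\begin{document}

\title{PMDS Codes With Two Local Groups and Any Number of Local Parities Over Small Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Partial maximum distance separable (PMDS) codes correct every erasure pattern that their local structure permits, but the known constructions need large fields. Consider two local groups of size $n$, with $r$ local parities in each group and $s$ global parities. For $s\le n-r$, the best general constructions have field size $O(n)^{s}$ or $O(n)^{\lfloor s/2\rfloor+r}$, so the saving offered by the latter disappears once $r\ge s/2$. In this paper, we show that such a saving is possible for every $r$. We first propose a construction in every characteristic, based on a tower of quadratic extensions. Its field size is $O(n)^{N}$, where $N$ is the largest power of two below $s$. In particular, $N=s/2$ when $s$ is a power of two. We then give two constructions in odd characteristic. One has field size $O(n)^{s/2}$ for every even $s$, and the other has field size $O(n)^{0.6s+5}$ for every $s\ge5$. The first construction also yields unit-memory maximum distance profile convolutional codes over smaller fields of characteristic two than previously known.
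\end{abstract}

\section{Introduction}
\IEEEPARstart{D}{istributed} storage systems must repair frequent single failures cheaply and also survive rare bursts of failures. A common solution is to split the nodes into local groups, protect each group by its own parities, and add a few global parities that involve all the groups. The number of groups is often small. For example, the code described for Windows Azure Storage in \cite{huang} has two.

The most reliable codes with this layout are the partial maximum distance separable (PMDS) codes \cite{blaum}, also called maximally recoverable local reconstruction codes \cite{ghjy}. A $(\mu,n;r,s)$ PMDS code has $\mu$ groups of size $n$ and corrects any $r$ erasures in each group together with any $s$ further erasures. Since the cost of encoding and decoding grows with the field, the central question is how small the field can be. We refer to \cite{survey} for a recent survey.

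For $s=2$, a field of linear size suffices \cite{ggy}. For general $s$, constructions based on linearized Reed--Solomon codes and skew polynomials give field size $O(\max\{\mu,n\})^{\min\{s,n-r\}}$ \cite{mpk,cai,gg}. When the number of groups is small, a different approach was introduced by Hu and Yekhanin \cite{hy} for $r=1$. Dhar and Gopi \cite{dg} extended it to all $r$ and obtained field size $O(\mu n)^{s+(\mu-1)r-\lceil s/\mu\rceil}$. For two groups, this exponent is $\lfloor s/2\rfloor+r$. It is close to $s/2$ for small $r$, but every local parity costs another factor of $n$, and nothing is gained when $r\ge s/2$. To our knowledge, it was open whether two groups admit an exponent $cs$ with a constant $c<1$ for arbitrary $r$.

In another line of research, Shi, Qiu, and Fang \cite{sqf} recently constructed $(n,k,k)$ maximum distance profile (MDP) convolutional codes over fields of size $O(n)^{\lceil k/2\rceil}$. They compare a hypothetical kernel vector with its Frobenius conjugate, and reach a contradiction through a quadratic character. Their construction therefore needs odd characteristic.

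\begin{table*}[htbp]
\begin{center}
\caption{Comparison of $(\mu=2,n;r,s)$ PMDS codes over $\F_{q^N}$, where $q=O(n)$}\label{Ta:1}
\begin{tabular}{|c|c|c|c|c|}
\hline
 & $r$ & $s$ & Characteristic & Exponent $N$\\
\hline Constructions in \cite{mpk,cai,gg} & $\ge1$ & $\ge2$ & any & $\min\{s,n-r\}$\\
\hline Construction in \cite{hy} & $1$ & $4\mid s$ & $2$ & $s/2$\\
\hline Construction in \cite{dg} & $\ge1$ & $\ge2$ & any & $\lfloor s/2\rfloor+r$\\
\hline Construction \ref{Con1} (Thm. \ref{Thm1}) & $\ge1$ & $\ge2$ & any & $2^{\lceil\log_2 s\rceil-1}$\\
\hline Construction \ref{Con2} (Thm. \ref{Thm2}) & $\ge1$ & even, $\ge4$ & odd & $s/2$\\
\hline Construction \ref{Con3} (Thm. \ref{Thm3}) & $\ge1$ & $\ge5$ & odd & $6\lceil (s-1)/10\rceil$\\
\hline
\end{tabular}
\end{center}
\end{table*}

\begin{table}[htbp]
\begin{center}
\caption{The exponent $N$ when $r\ge s/2$ and $n-r\ge s$}\label{Ta:2}
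\setlength{\tabcolsep}{4pt}
\begin{tabular}{|c|c|c|c|c|c|c|c|c|c|}
\hline $s$ & 4&6&7&8&9&10&12&16&21\\
\hline Previous & 4&6&7&8&9&10&12&16&21\\
\hline New, any characteristic & 2&4&4&4&8&8&8&8&16\\
\hline New, odd characteristic & 2&3&4&4&6&5&6&8&12\\
\hline
\end{tabular}
\end{center}
\end{table}

In this paper, we focus on PMDS codes with two local groups and answer the above question affirmatively. We present three constructions whose exponents do not depend on $r$. They are compared with existing ones in Tables \ref{Ta:1} and \ref{Ta:2}, from which we see the following advantages.
\begin{itemize}
\item For every even $s$, the exponent $s/2$ is achieved for all $r$. This removes the factor $n^r$ from the field size in \cite{dg}. When $r\ge s/2$ and $n-r\ge s$, the new field size is, up to a factor $O(1)^s$, the square root of the best previous one.
\item Construction \ref{Con1} works in characteristic two, which is the usual choice in storage systems. Its exponent is smaller than $s$ for every $s$, and equals $s/2$ when $s$ is a power of two. For example, with $n=18$, $s=4$, and any $r$, it gives a code over $\F_{2^{12}}$.
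\item Construction \ref{Con3} has exponent below $0.6s+5$ regardless of the parity of $s$.
\item Construction \ref{Con1} also gives $(n,k,k)$ MDP convolutional codes in characteristic two. Their exponent equals the odd-characteristic exponent of \cite{sqf} whenever $k$ is a power of two.
\end{itemize}
We do not determine the optimal exponent, and our arguments do not cover three or more groups. For odd $s$ and small $r$, the exponent in \cite{dg} can still be smaller than ours.

The rest of this paper is organized as follows. Section \ref{sec:pre} reduces the PMDS property to a rational interpolation problem. Section \ref{sec:any} gives the construction in every characteristic, and Section \ref{sec:odd} gives the two constructions in odd characteristic. The application to MDP convolutional codes is presented in Section \ref{sec:mdp}. Section \ref{sec:con} concludes the paper.

\section{Preliminaries}\label{sec:pre}
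For integers $a\le b$, let $[a,b)=\{a,a+1,\ldots,b-1\}$. Throughout, $q$ is a prime power, $E=\F_{q^N}$, and $K^*=K\backslash\{0\}$ for a field $K$. For a finite set $S\subseteq E$, let
\begin{equation*}
\pi_S(X)=\prod_{x\in S}(X-x).
\end{equation*}
If $\tau$ is a field automorphism and $f$ is a polynomial or a rational function, then $f^\tau$ is obtained by applying $\tau$ to the coefficients of $f$. Thus $f^\tau(\tau(z))=\tau(f(z))$. The zero polynomial has degree $-\infty$.

\subsection{PMDS Codes With Two Local Groups}
We always assume that $r\ge1$ and $2\le s<2(n-r)$.

\begin{Definition}(\cite{blaum,ggy})\label{Def:PMDS}
A $(2,n;r,s)$ PMDS code over $E$ is a linear code with a parity-check matrix
\begin{equation}\label{Eqn:H}
\mathcal{H}=\begin{pmatrix}H_0&\\&H_1\\P_0&P_1\end{pmatrix},
\end{equation}
where $H_i$ is an $r\times n$ matrix and $P_i$ is an $s\times n$ matrix, such that
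\begin{itemize}
\item[i)] $H_0$ and $H_1$ are parity-check matrices of $[n,n-r]$ MDS codes;
\item[ii)] any $2r+s$ columns of $\mathcal{H}$ that include at least $r$ columns from each of the two groups are linearly independent.
\end{itemize}
\end{Definition}

All our codes have Vandermonde local rows and Cauchy global rows, a form that was used for $s=3$ in \cite{ggy}. Specifically, we choose
\begin{itemize}
\item a set $Z\subseteq E$ with $|Z|=s$,
\item a function $\lambda:Z\to E^*$,
\item a set $A\subseteq\F_q\backslash Z$ with $|A|=n$.
\end{itemize}
Let $\mathcal{C}(A,Z,\lambda)$ be the code defined by \eqref{Eqn:H} with
\begin{equation}\label{Eqn:local}
H_0=H_1=\left(x^j\right)_{j\in[0,r),\,x\in A}
\end{equation}
and
\begin{equation}\label{Eqn:global}
P_0=\left(\frac{1}{z-x}\right)_{z\in Z,\,x\in A},\quad
P_1=\left(\frac{\lambda(z)}{z-x}\right)_{z\in Z,\,x\in A}.
\end{equation}

\subsection{A Rational Interpolation Problem}
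Let $t\in\F_q(X)$ have no zero and no pole in $Z$. We consider the equations
\begin{equation}\label{Eqn:int}
f(z)=\lambda(z)t(z)g(z),\quad z\in Z,
\end{equation}
in the unknowns $f,g\in E[X]$.

\begin{Definition}\label{Def:reg}
A \emph{solution for $t$} is a pair of nonzero polynomials $f,g\in E[X]$ that satisfy \eqref{Eqn:int} and $\deg f+\deg g\le s-2$. We say that $t$ is \emph{regular} if there is no solution for $t$.
\end{Definition}

\begin{Lemma}\label{Lem:zero}
Let $t$ be regular, and let $e_0,e_1\ge0$ with $e_0+e_1=s$. If $f,g$ satisfy \eqref{Eqn:int} with $\deg f<e_0$ and $\deg g<e_1$, then $f=g=0$.
\end{Lemma}
\begin{proof}
Since $t$ is regular, one of $f,g$ is zero. As $\lambda(z)t(z)\ne0$ on $Z$, the other one has $s$ roots. Its degree is less than $s$, so it is zero as well.
\end{proof}

The following lemma will be used to verify Definition \ref{Def:PMDS} for all three constructions.

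\begin{Lemma}\label{Lem:red}
If $\pi_S/\pi_T$ is regular for all $S,T\subseteq A$ with $|S|+|T|=2r+s$, then $\mathcal{C}(A,Z,\lambda)$ is a $(2,n;r,s)$ PMDS code.
\end{Lemma}
\begin{proof}
By \eqref{Eqn:local}, i) of Definition \ref{Def:PMDS} holds. To check ii), take columns indexed by $S$ in the first group and by $T$ in the second group. Write $|S|=r+e_0$ and $|T|=r+e_1$, where $e_0,e_1\ge0$ and $e_0+e_1=s$. Suppose that a linear combination of these columns with coefficients $(b_x)_{x\in S}$ and $(c_x)_{x\in T}$ is zero. Define $f,g\in E[X]$ by
\begin{equation*}
\frac{f}{\pi_S}=\sum_{x\in S}\frac{b_x}{X-x},\qquad
\frac{g}{\pi_T}=-\sum_{x\in T}\frac{c_x}{X-x}.
\end{equation*}
As a series in $X^{-1}$, we have
\begin{equation*}
\frac{f}{\pi_S}=\sum_{j\ge0}\Big(\sum_{x\in S}b_xx^j\Big)X^{-j-1}.
\end{equation*}
The local rows make the terms with $j\in[0,r)$ vanish. Hence $\deg f\le|S|-r-1<e_0$, and likewise $\deg g<e_1$.

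By \eqref{Eqn:global}, the global row indexed by $z$ reads
\begin{equation*}
\frac{f(z)}{\pi_S(z)}-\lambda(z)\frac{g(z)}{\pi_T(z)}=0,
\end{equation*}
which is \eqref{Eqn:int} with $t=\pi_S/\pi_T$. Lemma \ref{Lem:zero} gives $f=g=0$. By the uniqueness of partial fractions, all $b_x$ and $c_x$ are zero.
\end{proof}

Note that the local parities have been absorbed into $t$, which has coefficients in $\F_q$. This is why our exponents will not depend on $r$.

\subsection{Descent to a Subfield}
The next lemma produces common roots of $f$ and $g$.

\begin{Lemma}\label{Lem:desc}
Let $K\subseteq K'$ be finite fields, and let $\tau$ generate the Galois group of $K'$ over $K$. Let $f,g\in K'[X]$ be nonzero with $fg^\tau=f^\tau g$. Then
\begin{equation*}
f=u\bar f,\quad g=u\bar g,
\end{equation*}
where $u\in K'[X]$ and $\bar f,\bar g\in K[X]$ are coprime. Moreover, if $z,y\in K'$ satisfy $f(z)=yg(z)$ and $y\notin K(z)$, then $u(z)=0$.
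\end{Lemma}
\begin{proof}
Write $f/g=\bar f/\bar g$ in lowest terms with $\bar g$ monic, and let $u=f/\bar f=g/\bar g$. This representation is unique and $f/g$ is fixed by $\tau$, so $\bar f,\bar g\in K[X]$.

If $u(z)\ne0$, then $\bar f(z)=y\bar g(z)$. Both $\bar f(z)$ and $\bar g(z)$ lie in $K(z)$ while $y$ does not. Hence $\bar f(z)=\bar g(z)=0$, which contradicts coprimality.
\end{proof}

\section{A New PMDS Code Construction in Every Characteristic}\label{sec:any}
In this section, the multipliers $\lambda(z)$ are spread over a tower of quadratic extensions. One multiplier generates the top field, two generate the next field, four generate the next one, and so on. A solution will be pushed down the tower, and its degree will drop twice as much at each step as at the step before.

\begin{Construction}\label{Con1}
Let $L=\lceil\log_2s\rceil-1$ and $N=2^L$, so that $N<s\le2N$. Let $q$ be a prime power such that $\F_q^*$ has a proper subgroup $G$ with $|G|\ge n+s-1$. For $i\in[0,L+1)$, let $K_i=\F_{q^{2^i}}$, so that $K_0=\F_q$ and $K_L=E$.
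\begin{itemize}
\item Let $Z\subseteq\F_q$ be a disjoint union of sets $Z_0,Z_1,\ldots,Z_L$ with $|Z_0|=s-N+1$ and $|Z_i|=2^{L-i}$ for $i\ge1$. Fix distinct $z_0,z_1\in Z_0$.
\item For $i\ge1$ and $z\in Z_i$, choose $\lambda(z)\in K_i\backslash K_{i-1}$. Choose $\lambda(z_1)\in\F_q^*\backslash G$, and let $\lambda(z)=1$ for all other $z\in Z_0$.
\item Let $A$ consist of $n$ elements $x\in\F_q\backslash Z$ with
\begin{equation}\label{Eqn:coset}
\frac{z_0-x}{z_1-x}\in G.
\end{equation}
\end{itemize}
\end{Construction}

The set $A$ exists. Indeed, the left side of \eqref{Eqn:coset} is a bijection from $\F_q\backslash\{z_1\}$ to $\F_q\backslash\{1\}$. So $|G|-1$ elements satisfy \eqref{Eqn:coset}, and at most $s-2$ of them lie in $Z$.

\begin{Theorem}\label{Thm1}
In Construction \ref{Con1}, $\pi_S/\pi_T$ is regular for all $S,T\subseteq A$. Consequently, $\mathcal{C}(A,Z,\lambda)$ is a $(2,n;r,s)$ PMDS code over $\F_{q^N}$ with $N=2^{\lceil\log_2s\rceil-1}$.
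\end{Theorem}
\begin{proof}
Let $t=\pi_S/\pi_T$ and suppose that there is a solution for $t$. Note that $t(z)\in\F_q^*$ for all $z\in Z$. We prove the following claim by downward induction on $i=L,L-1,\ldots,0$.

\emph{Claim:} There are nonzero $f_i,g_i\in K_i[X]$ with
\begin{equation}\label{Eqn:deg}
\deg f_i+\deg g_i\le s-2^{L-i+1}
\end{equation}
and
\begin{equation}\label{Eqn:inti}
f_i(z)=\lambda(z)t(z)g_i(z),\quad z\in Z_0\cup\cdots\cup Z_i.
\end{equation}

For $i=L$, this is the assumed solution. Suppose that the claim holds for some $i\ge1$. Let $\tau$ be the nontrivial automorphism of $K_i$ over $K_{i-1}$, and put
\begin{equation*}
W=f_ig_i^\tau-f_i^\tau g_i,\qquad Y=Z_0\cup\cdots\cup Z_{i-1}.
\end{equation*}
For $z\in Y$, the elements $z$, $t(z)$, and $\lambda(z)$ are fixed by $\tau$. Applying $\tau$ to \eqref{Eqn:inti} gives $f_i^\tau(z)=\lambda(z)t(z)g_i^\tau(z)$, and thus $W(z)=0$. On the other hand,
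\begin{equation*}
|Y|=s-\sum_{j=i}^{L}2^{L-j}=s-2^{L-i+1}+1,
\end{equation*}
which exceeds $\deg W$ by \eqref{Eqn:deg}. Therefore $W=0$.

By Lemma \ref{Lem:desc}, $f_i=u\bar f$ and $g_i=u\bar g$ with $\bar f,\bar g\in K_{i-1}[X]$. For $z\in Z_i$, we have $\lambda(z)t(z)\notin K_{i-1}=K_{i-1}(z)$, so the same lemma gives $u(z)=0$. Let $Y'=\{z\in Y:u(z)=0\}$ and define
\begin{equation*}
f_{i-1}=\pi_{Y'}\bar f,\qquad g_{i-1}=\pi_{Y'}\bar g.
\end{equation*}
These are nonzero polynomials over $K_{i-1}$. They satisfy \eqref{Eqn:inti} on $Y'$ because both vanish there. They satisfy it on $Y\backslash Y'$ because $u(z)$ can be cancelled there. Since $u$ vanishes on the disjoint sets $Y'$ and $Z_i$, we have $|Y'|\le\deg u-2^{L-i}$. Hence
\begin{align*}
\deg f_{i-1}+\deg g_{i-1}&\le\deg f_i+\deg g_i-2\cdot2^{L-i}\\
&\le s-2^{L-i+2}.
\end{align*}
This proves the claim.

Taking $i=0$ gives $0\le\deg f_0+\deg g_0\le s-2N\le0$, so $f_0$ and $g_0$ are nonzero constants. Applying \eqref{Eqn:inti} at $z_0$ and $z_1$, we obtain
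\begin{equation*}
\lambda(z_1)=\frac{t(z_0)}{t(z_1)}
=\prod_{x\in S}\frac{z_0-x}{z_1-x}\prod_{x\in T}\frac{z_1-x}{z_0-x}.
\end{equation*}
The right side lies in $G$ by \eqref{Eqn:coset}, while $\lambda(z_1)\notin G$. This contradiction shows that $t$ is regular, and the last statement follows from Lemma \ref{Lem:red}.
\end{proof}

\begin{Remark}
In odd characteristic, we may take any $q\ge2(n+s)-1$ and let $G$ be the group of squares. In characteristic two, we may take any power of $4$ with $q\ge3(n+s)-2$ and let $G$ be the group of cubes. Since $s<2n$, the smallest such $q$ is $O(n)$ in each fixed characteristic, with a constant independent of $r$ and $s$. The example in the introduction has $q=64$, $|G|=21$, and $N=2$.
\end{Remark}

\begin{Remark}
The last step of the proof is the separation by cosets of a subgroup that was used for two global parities in \cite{ggy}. The polynomial $W$ is an untwisted form of the one used in \cite{sqf}. The new ingredient is the descent through the tower, which needs no assumption on the characteristic.
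\end{Remark}

\section{New PMDS Code Constructions in Odd Characteristic}\label{sec:odd}
In this section, $q$ is odd and $\sigma$ denotes the automorphism $y\mapsto y^q$ of $E$. Let $\Nm$ be the norm from $E$ to $\F_q$, and let $\chi$ and $\chi_0$ be the quadratic characters of $E^*$ and $\F_q^*$, respectively. We use the standard facts $\chi(y)=\chi_0(\Nm(y))$ and $\Nm(y^q)=\Nm(y)$.

\subsection{A Quadratic Obstruction}
The following lemma adapts the Frobenius and norm argument in the proof of \cite[Theorem III.1]{sqf}. We need it for more general sets $Z$ and multipliers $\lambda$, so we give a complete proof. The three-term relation \eqref{Eqn:TQ} is an analogue of Baxter's $TQ$ relation from the Bethe ansatz.

Assume that $\sigma(Z)=Z$. For $z\in Z$, let $z'\in Z$ be the element with $(z')^q=z$. Fix a square $\rho\in\F_q^*$ and define
\begin{equation}\label{Eqn:delta}
\delta(z)=\lambda(z)-\rho\lambda(z')^q,\quad z\in Z.
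\end{equation}

\begin{Lemma}\label{Lem:key}
Suppose that $\delta$ is nonzero at exactly two elements $\theta,\eta$ of $Z$. Let
\begin{equation}\label{Eqn:Delta}
\tilde p=\pi_{Z\backslash\{\theta,\eta\}},\qquad
\Delta=\delta(\theta)\delta(\eta)\tilde p(\theta)\tilde p(\eta).
\end{equation}
If $(f,g)$ is a solution for $t$ and $fg^\sigma\ne\rho f^\sigma g$, then
\begin{equation*}
\chi\big(t(\theta)t(\eta)\big)=\chi(\Delta).
\end{equation*}
\end{Lemma}
\begin{proof}
After scaling $f$ and $g$ by a common constant, we may assume that $g$ is monic, say of degree $d$. Put
\begin{equation*}
p=\pi_Z,\quad p_0=(X-\theta)(X-\eta),\quad p_1=p_0^\sigma,
\end{equation*}
and note that $p^\sigma=p$. Let $W=fg^\sigma-\rho f^\sigma g$, which is nonzero by assumption.

Firstly, we determine $W$. Raising \eqref{Eqn:int} at $z'$ to the $q$-th power and using $t^\sigma=t$, we get
\begin{equation}\label{Eqn:conj}
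f^\sigma(z)=\lambda(z')^qt(z)g^\sigma(z),\quad z\in Z.
\end{equation}
Together with \eqref{Eqn:int} and \eqref{Eqn:delta}, this gives
\begin{equation}\label{Eqn:Wz}
W(z)=\delta(z)t(z)g(z)g^\sigma(z),\quad z\in Z.
\end{equation}
Thus $W$ vanishes at the $s-2$ roots of $\tilde p$. Since $\deg W\le s-2$, there is $\omega\in E^*$ with
\begin{equation}\label{Eqn:W}
W=\omega\tilde p=\omega p/p_0.
\end{equation}
Let $R_0=g(\theta)g(\eta)$ and $R_1=g^\sigma(\theta)g^\sigma(\eta)$. Multiplying \eqref{Eqn:Wz} at $\theta$ and at $\eta$, we obtain
\begin{equation}\label{Eqn:prod}
\delta(\theta)\delta(\eta)t(\theta)t(\eta)R_0R_1=\omega^2\tilde p(\theta)\tilde p(\eta)\ne0.
\end{equation}
It therefore suffices to prove that $\chi(R_0)=\chi(R_1)$.

Secondly, we show that $g$ and $g^\sigma$ are coprime. A common root $z$ would be a root of $W$, so $z\in Z$ by \eqref{Eqn:W}. Then $f(z)=f^\sigma(z)=0$ by \eqref{Eqn:int} and \eqref{Eqn:conj}. This would make $z$ a multiple root of $W$, which contradicts \eqref{Eqn:W}.

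Thirdly, we derive a three-term relation. Let
\begin{equation*}
W_2=fg^{\sigma^2}-\rho^2f^{\sigma^2}g.
\end{equation*}
Direct expansion gives
\begin{equation}\label{Eqn:three}
g^{\sigma^2}W+\rho gW^\sigma=g^\sigma W_2.
\end{equation}
Let $z\in Z$ with $p_0(z)p_1(z)\ne0$, and write $z''=(z')'$. Then $\delta(z)=\delta(z')=0$, so $\lambda(z)=\rho^2\lambda(z'')^{q^2}$. Raising \eqref{Eqn:int} at $z''$ to the power $q^2$ gives
\begin{equation*}
\rho^2f^{\sigma^2}(z)=\lambda(z)t(z)g^{\sigma^2}(z),
\end{equation*}
and hence $W_2(z)=0$. As $p$ has simple roots, it follows that $Q=p_0p_1W_2/p$ is a polynomial. By \eqref{Eqn:W}, we also have $W^\sigma=\omega^qp/p_1$. Multiplying \eqref{Eqn:three} by $p_0p_1/p$ yields
\begin{equation}\label{Eqn:TQ}
\omega p_1g^{\sigma^2}+\rho\omega^qp_0g=Qg^\sigma.
\end{equation}

Lastly, we take resultants. For $a,b\in E[X]$ with $a$ monic, let $\Res(a,b)\in E$ be the product of the values of $b$ at the roots of $a$, counted with multiplicity. It is multiplicative in $b$, and $\Res(a^\sigma,b^\sigma)=\Res(a,b)^q$. Evaluating \eqref{Eqn:TQ} at the $d$ roots of $g^\sigma$ and multiplying, we get
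\begin{align}\label{Eqn:res}
\nonumber&\omega^d\big(\Res(g,p_0)\Res(g,g^\sigma)\big)^q\\
&\qquad=(-\rho\omega^q)^d\Res(g^\sigma,p_0)\Res(g^\sigma,g).
\end{align}
Here $\Res(g,p_0)=R_0$ and $\Res(g^\sigma,p_0)=R_1$. Moreover,
\begin{equation*}
\Res(g,g^\sigma)=(-1)^d\Res(g^\sigma,g)\ne0,
\end{equation*}
since $g$ and $g^\sigma$ are coprime and monic of degree $d$. Taking norms in \eqref{Eqn:res} and cancelling the common factors gives
\begin{equation*}
\Nm(R_0)=\rho^{dN}\Nm(R_1).
\end{equation*}
As $\rho$ is a square in $\F_q$, we have $\chi(R_0)=\chi(R_1)$. In view of \eqref{Eqn:prod}, this completes the proof.
\end{proof}

\subsection{A Construction for Every Even $s$}
The first application of Lemma \ref{Lem:key} uses the twist $\rho\ne1$ of \cite{sqf}. We take $Z$ to consist of two full Frobenius orbits in $E$.

\begin{Construction}\label{Con2}
Let $s=2N\ge4$, and let $q\ge2n+1$ be an odd prime power. Let $\rho$ be the square of a primitive element of $\F_q$.
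\begin{itemize}
\item Choose $\theta,\eta\in E$ of degree $N$ over $\F_q$ with different minimal polynomials, and let $Z$ consist of all their conjugates.
\item With $\tilde p$ as in \eqref{Eqn:Delta}, choose $\kappa\in E^*$ such that $\chi\big(\kappa\tilde p(\theta)\tilde p(\eta)\big)=-1$. For $j\in[0,N)$, set
\begin{equation*}
\lambda(\theta^{q^j})=\rho^j,\qquad\lambda(\eta^{q^j})=\rho^j\kappa^{q^j}.
\end{equation*}
\item Let $A$ consist of $n$ elements $x\in\F_q$ on which $\chi_0(\pi_Z(x))$ takes the same value $\epsilon$.
\end{itemize}
\end{Construction}

The set $A$ exists because $\pi_Z\in\F_q[X]$ has no root in $\F_q$ and $q>2n$. The order of $\rho$ is $(q-1)/2\ge n>N$, so $\rho^N\ne1$.

\begin{Theorem}\label{Thm2}
For every even $s\ge4$ and every odd prime power $q\ge2n+1$, the code $\mathcal{C}(A,Z,\lambda)$ given by Construction \ref{Con2} is a $(2,n;r,s)$ PMDS code over $\F_{q^{s/2}}$.
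\end{Theorem}
\begin{proof}
By \eqref{Eqn:delta}, $\delta(\theta)=1-\rho^N$, $\delta(\eta)=(1-\rho^N)\kappa$, and $\delta$ vanishes on the rest of $Z$. So Lemma \ref{Lem:key} applies, and $\chi(\Delta)=-1$ by the choice of $\kappa$.

Let $t=\pi_S/\pi_T$ with $S,T\subseteq A$ and $|S|+|T|=2r+s$. Suppose that $(f,g)$ is a solution for $t$. There are two cases.
\begin{itemize}
\item Suppose that $fg^\sigma=\rho f^\sigma g$. Then $\varphi=f/g$ satisfies $\varphi=\rho\varphi^\sigma$. Iterating $N$ times gives $\varphi=\rho^N\varphi$, which is impossible since $\varphi\ne0$ and $\rho^N\ne1$.
\item Suppose that $fg^\sigma\ne\rho f^\sigma g$. For $x\in A$, the norm of $(\theta-x)(\eta-x)$ is $\pi_Z(x)$, so $\chi\big((\theta-x)(\eta-x)\big)=\epsilon$. Hence
\begin{equation*}
\chi\big(t(\theta)t(\eta)\big)=\epsilon^{2r+s}=1\ne\chi(\Delta),
\end{equation*}
which contradicts Lemma \ref{Lem:key}.
\end{itemize}
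Therefore $t$ is regular, and Lemma \ref{Lem:red} finishes the proof.
\end{proof}

\subsection{A Construction for Every $s\ge5$}
Construction \ref{Con2} needs $s$ to be even, because $Z$ is a union of two orbits of equal size. Adding a point $z\in\F_q$ to $Z$ would create a third nonzero value of $\delta$. We avoid this by taking $\rho=1$, which allows any number of points from $\F_q$. The case $fg^\sigma=f^\sigma g$ is then handled by descent, as in Section \ref{sec:any}.

\begin{Construction}\label{Con3}
Let $s\ge5$, $m=\lceil(s-1)/10\rceil$, and $N=6m$, so that $5m\le s\le10m+1$. Let $q\ge2n+s$ be an odd prime power, and let $\rho=1$.
\begin{itemize}
\item Choose $\theta,\eta\in E$ of degrees $3m$ and $2m$ over $\F_q$, respectively. Let $Z$ consist of their $5m$ conjugates together with a set $Z_0\subseteq\F_q$ of size $s-5m$.
\item Let $M$ be the minimal polynomial of $\eta$ over $\F_q$. Let $A$ consist of $n$ elements $x\in\F_q\backslash Z_0$ on which $\chi_0(M(x))$ takes the same value $\epsilon$.
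\item Choose $\alpha\in E\backslash\F_{q^{3m}}$ and $\beta\in E\backslash\F_{q^{2m}}$. Set $\lambda(z)=1$ for $z\in Z_0$ and
\begin{align*}
\lambda(\theta^{q^j})&=\alpha^{q^j},\quad j\in[0,3m),\\
\lambda(\eta^{q^j})&=\beta^{q^j},\quad j\in[0,2m).
\end{align*}
We require $\chi(\Delta)=-\epsilon^s$, where $\Delta$ is given by \eqref{Eqn:Delta}.
\end{itemize}
\end{Construction}

The set $A$ exists because $|\F_q\backslash Z_0|\ge2n$ and $M$ has no root in $\F_q$. By \eqref{Eqn:delta},
\begin{equation*}
\delta(\theta)=\alpha-\alpha^{q^{3m}}\ne0,\qquad\delta(\eta)=\beta-\beta^{q^{2m}}\ne0,
\end{equation*}
and $\delta$ vanishes on the rest of $Z$. The requirement on $\chi(\Delta)$ can always be met. Indeed, a nonsquare $c$ of $\F_{q^{2m}}$ remains a nonsquare in its cubic extension $E$, and replacing $\beta$ by $c\beta$ multiplies $\Delta$ by $c$.

\begin{Theorem}\label{Thm3}
For every $s\ge5$ and every odd prime power $q\ge2n+s$, the code $\mathcal{C}(A,Z,\lambda)$ given by Construction \ref{Con3} is a $(2,n;r,s)$ PMDS code over $\F_{q^N}$ with $N=6\lceil(s-1)/10\rceil$.
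\end{Theorem}
\begin{proof}
Let $t=\pi_S/\pi_T$ with $S,T\subseteq A$ and $|S|+|T|=2r+s$. Suppose that $(f,g)$ is a solution for $t$. Again there are two cases.
\begin{itemize}
\item Suppose that $fg^\sigma=f^\sigma g$. Apply Lemma \ref{Lem:desc} with $K=\F_q$ and $K'=E$. For each of the $5m$ elements $z\in Z\backslash Z_0$, we have $t(z)\in\F_q(z)^*$ and $\lambda(z)\notin\F_q(z)$. So the common factor $u$ of $f$ and $g$ vanishes at all of them. Thus
\begin{equation*}
\deg f+\deg g\ge10m\ge s-1,
\end{equation*}
which contradicts Definition \ref{Def:reg}.
\item Suppose that $fg^\sigma\ne f^\sigma g$. Since $t(\theta)$ lies in $\F_{q^{3m}}$ and $E$ is a quadratic extension of this field, $\chi(t(\theta))=1$. For $x\in A$, we have $\Nm(\eta-x)=M(x)^3$, so $\chi(\eta-x)=\epsilon$. Hence
\begin{equation*}
\chi\big(t(\theta)t(\eta)\big)=\epsilon^{2r+s}=\epsilon^s\ne\chi(\Delta),
\end{equation*}
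which contradicts Lemma \ref{Lem:key}.
\end{itemize}
Therefore $t$ is regular, and Lemma \ref{Lem:red} finishes the proof.
\end{proof}

\section{New MDP Convolutional Codes in Characteristic Two}\label{sec:mdp}
In this section, we consider $(n,k,k)$ convolutional codes, i.e., codes of length $n$, dimension $k$, and degree $k$, where $k\ge2$ and $n>2k$. For general $k$, MDP codes with these parameters were known over fields of size $O(n)^k$ \cite{luo,chen}, and over fields of size $O(n)^{\lceil k/2\rceil}$ in odd characteristic \cite{sqf}. We use the following criterion.

\begin{Lemma}(\cite[Theorem 2.4]{grs}; see also \cite[Lemma II.2]{sqf})\label{Lem:MDP}
Let $n>2k$, and let $G_0,G_1$ be $k\times n$ matrices. Suppose that $G_1$ has rank $k$, and that $G_0+\xi G_1$ has rank $k$ for every $\xi$ in the algebraic closure. Then $G_0+G_1D$ generates an $(n,k,k)$ convolutional code. This code is MDP if and only if every $2k\times2k$ submatrix of
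\begin{equation}\label{Eqn:Gc}
\begin{pmatrix}G_0&G_1\\0&G_0\end{pmatrix}
\end{equation}
that uses at most $k$ of the first $n$ columns is nonsingular.
\end{Lemma}

The encoder below has the form introduced in \cite{sqf}, with their multiplier replaced by that of Construction \ref{Con1}.

\begin{Construction}\label{Con4}
Take $(A,Z,\lambda)$ from Construction \ref{Con1} with $s=k$. For $i\in[0,k)$, let $U_i\in E[X]$ be the polynomial of degree less than $k$ with $U_i(z)=\lambda(z)z^i$ for all $z\in Z$. Define
\begin{equation*}
G_0=\left(x^i\right)_{i\in[0,k),\,x\in A},\quad
G_1=\left(\frac{U_i(x)}{\pi_Z(x)}\right)_{i\in[0,k),\,x\in A}.
\end{equation*}
\end{Construction}

\begin{Theorem}\label{Thm4}
Construction \ref{Con4} gives an $(n,k,k)$ MDP convolutional code over $\F_{q^N}$ with $N=2^{\lceil\log_2k\rceil-1}$. In particular, such a code exists whenever $q$ is a power of $4$ with $q\ge3(n+k)-2$.
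\end{Theorem}
\begin{proof}
Select columns of \eqref{Eqn:Gc} indexed by $S$ in the first block and by $T$ in the second block, where $|S|\le k$ and $|T|=2k-|S|$. Let $(a_0,\ldots,a_{k-1},b_0,\ldots,b_{k-1})$ be in the left kernel of this submatrix, and put
\begin{equation*}
a=\sum_{i=0}^{k-1}a_iX^i,\qquad
w=\sum_{i=0}^{k-1}a_iU_i+\pi_Z\sum_{i=0}^{k-1}b_iX^i.
\end{equation*}
Then $a$ vanishes on $S$ and $w$ vanishes on $T$. Since $\deg a<k$ and $\deg w<2k$, we can write $w=\pi_Tf$ and $a=\pi_Sg$ with $\deg f<|S|$ and $\deg g<k-|S|$.

For $z\in Z$, we have $w(z)=\lambda(z)a(z)$, which is \eqref{Eqn:int} with $t=\pi_S/\pi_T$. Theorem \ref{Thm1} and Lemma \ref{Lem:zero} give $f=g=0$. Hence $a=w=0$, so all $a_i$ and $b_i$ are zero and the submatrix is nonsingular.

The case $S=\emptyset$ shows that the $2k$ rows of $G_0$ and $G_1$ are linearly independent. So the rank conditions of Lemma \ref{Lem:MDP} hold, and the code is MDP.
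\end{proof}

\section{Conclusion}\label{sec:con}
In this paper, we proposed three constructions of PMDS codes with two local groups whose field size exponent does not depend on the number of local parities. The exponent is $s/2$ for every even $s$ in odd characteristic, and for every power of two $s$ in any characteristic. In odd characteristic, it is below $0.6s+5$ for all $s$. As an application, we obtained unit-memory MDP convolutional codes over smaller fields of characteristic two. We do not know whether the exponent $\lceil s/2\rceil$ can be reached for all $s$ in every characteristic, or whether it is optimal. Our proofs rely on a $2\times2$ determinant of conjugate solutions, and extending them to three or more groups is left for future research.

\end{document}
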